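\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Empirical eigenvalues and the wavenumber spectrum of a stirred scalar on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k^{-2}$ spectrum of the ozone field was inferred from its Karhunen-Lo\`eve (KL) eigenvalues $\lambda_n$ by a count of modes borrowed from homogeneous fields. We prove this inference for a passive scalar in a smooth random wind, without assuming homogeneity, isotropy or any regularity of the scalar. For $0<s<1$, $\lambda_n$ is of order $n^{-1-s}$ if and only if the variance beyond wavenumber $k$ is of order $k^{-2s}$. The count is then replaced by an exact phase space law, which fixes the amplitude, covers a spectrum with a knee, and gives the local scale of the eigenfunctions. For a field with fronts, $n^{3/2}\lambda_n$ tends to an explicit functional of the front density. Random forcing of the harmonics of degrees one and two suffices for these laws. Random rigid rotation does not.
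\end{abstract}

\maketitle

Stratospheric ozone is carried by winds which are nearly horizontal and nearly free of divergence, and over times short compared with its chemical life it behaves as a passive scalar on a sphere. Jets and polar vortices make its statistics strongly inhomogeneous. Such a field is naturally analyzed in Karhunen-Lo\`eve (KL) eigenfunctions, which are ordered by an index $n$. Theories of turbulence, on the other hand, make their predictions in terms of a wavenumber $k$, and any comparison depends on a passage from one to the other.

Sirovich, Everson and Manin~\cite{SEM} found from satellite records that the KL eigenvalues $\lambda_n$ of ozone fall off with exponent $0.85$ before a knee and with exponent $1.56$ after it. Following Knight and Sirovich~\cite{KS} they set $n\propto k^2$, as in the homogeneous case, and obtained the variance spectra $E_c\propto k^{-2/3}$ and $E_c\propto k^{-2}$. They supported the count by measuring correlation lengths of the eigenfunctions, and compared the second law with Saffman's spectrum for a field with fronts~\cite{Saf}. The constants were left open.

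The count cannot be taken for granted. On the unit sphere let $c$ be the indicator of $\{x_3<t\}$, with $t$ uniform in $(-1,1)$. This field has a front, and a $k^{-2}$ spectrum. Its correlation, $[1-\max(x_3,y_3)]/2$, is the Green's function of a Sturm-Liouville problem in $x_3$, so that $\lambda_n$ is of order $n^{-2}$. The count would report $k^{-3}$. No zonal wind, however random, alters this example.

Several parts of the problem have been studied. Moser~\cite{Mos} assigned an effective wavenumber to each eigenfunction and applied similarity arguments. Widom, and Birman and Solomyak~\cite{BS}, obtained eigenvalue asymptotics in terms of phase space volume, for kernels which have a prescribed singularity on the diagonal and are sufficiently regular elsewhere. Sharp upper bounds on $\lambda_n$ in terms of the smoothness of the field are known~\cite{GL}, but they run in the direction opposite to the one needed for interpreting data. For uniform translation in one dimension the eigenvalues are given by the Fourier coefficients~\cite{AGU}. The $k^{-2}$ law of Porod and Saffman~\cite{Saf} has been proved for the structure function and Fourier transform of a general bounded function of bounded variation~\cite{Pol}. The example shows that this does not settle the KL spectrum.

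Here we show that random stirring itself supplies the missing property, whatever the field that is stirred. To our knowledge neither the resulting equivalence of exponents nor the exact laws below have been obtained before for an advected field. The device of integrating over finitely many random parameters of a flow is taken from the Malliavin calculus~\cite{Bis}. Conditions on the motion of pairs of points and of tangent vectors, like those we use, are familiar in the theory of mixing~\cite{BBP}, and a related averaging has been applied to quantum eigenfunctions~\cite{ET}.

We work on the unit sphere. Brackets denote ensemble averages, $\|f\|$ is the $L^2$ norm, and $\|\cdot\|_1$ is the trace norm of an operator. We write $\asymp$ when a ratio is bounded above and below by positive constants. The observed field is
\begin{equation}
c(x)=g(\Phi(x)),
\end{equation}
where $g$ is the field at an earlier time and $\Phi$ takes a particle back to its position at that time. We suppose that $g$ has zero spherical mean and that $\langle\|g\|^2\rangle<\infty$. The operator $K$ with kernel $\langle c(x)c(y)\rangle$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ and orthonormal eigenfunctions $\psi_n$. Let $P_k$ project on the spherical harmonics with $l(l+1)>k^2$, and put
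\begin{equation}
T(k)=\langle\|P_kc\|^2\rangle=\Tr P_kKP_k,\qquad \Lambda(t)=\sum_{n>t}\lambda_n .
\end{equation}
Thus $T\asymp k^{-2s}$ is the integrated form of $E_c\propto k^{-1-2s}$.

A convenient measure of the small scale variance of a function $f$, with harmonic components $f_l$, is
\begin{equation}
\sigma_f(k)=\min_\varphi\left\{\|f-\varphi\|^2+k^{-2}\|\nabla\varphi\|^2\right\}
=\sum_l\frac{l(l+1)}{k^2+l(l+1)}\|f_l\|^2 .
\label{sigma}
\end{equation}
Let $\Gamma=\max_x\|D\Phi(x)\|$ be the greatest stretching. If $\Phi$ preserves area, its inverse has the same $\Gamma$. Then
\begin{equation}
\|P_kf\|^2\le2\sigma_f(k),\qquad
\Gamma^{-2}\sigma_f\le\sigma_{f\circ\Phi}\le\Gamma^2\sigma_f,\qquad
\iint_{|x-y|<\rho}|f(x)-f(y)|^2dx\,dy\le C\rho^2\sigma_f(1/\rho).
\label{elem}
\end{equation}
The first follows from the sum in (\ref{sigma}), and the second on composing $\varphi$ with $\Phi$. For the third write $f=(f-\varphi)+\varphi$ and integrate $\nabla\varphi$ along great circles.

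Call a finite set of vector fields \emph{rich} if their linear combinations can take (a) arbitrary values at any two distinct points, and (b) an arbitrary value, together with an arbitrary derivative along any given direction, at any one point. In local coordinates the pair $V(x)$, $[V(x+\rho\theta)-V(x)]/\rho$, with $|\theta|=1$, extends continuously to $\rho=0$. By compactness, richness therefore survives changes of the fields which are small in $C^1$.

We describe the wind by a random vector $\omega\in\mathbb R^m$ and by further random data $\zeta$ of any kind, on which $m$ may depend. There are three hypotheses.

(i) Given $\zeta$, the vector $\omega$ has a probability density $p(\omega)$ and is independent of $g$. The map $\Phi$ is an area preserving diffeomorphism determined by $\zeta$ and $\omega$, and for each $\zeta$ it is $C^\infty$ in $(\omega,x)$.

(ii) With probability one the fields $V_i=(D\Phi)^{-1}\partial\Phi/\partial\omega_i$ are rich.

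(iii) There are a weight $B(\zeta)$, and a function $v(k)>0$ with $v$ nonincreasing and $k^2v$ nondecreasing, such that
\begin{equation}
\langle\sigma_g(k)\,|\,\zeta\rangle\le B(\zeta)\,v(k)\quad(k>0),\qquad \langle B\Gamma^2\rangle<\infty .
\label{dom}
\end{equation}

If $g$ is independent of the wind, (iii) places no restriction on it. One takes $v=\langle\sigma_g\rangle$ and $B=1$, and only $\langle\Gamma^2\rangle<\infty$ is required.

It is useful to see first that little randomness is needed. Let $U_j=x\times\nabla Y_j$, where $Y_1,\dots,Y_8$ are the harmonics of degrees one and two. These fields are rich. If (a) failed at $x\ne y$, there would be tangent vectors $\eta,\eta'$, not both zero, with $\eta\cdot\nabla Y(x)=\eta'\cdot\nabla Y(y)$ for every polynomial $Y$ of degree at most two. Linear $Y$ give $\eta=\eta'$. Quadratic $Y$ then give $\eta\cdot M(x-y)=0$ for all symmetric matrices $M$, which is impossible. For (b), such polynomials have arbitrary first and second derivatives at a point of the sphere. This gives an arbitrary velocity and an arbitrary trace free velocity gradient, and a trace free matrix can send a given nonzero vector to any vector.

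Now consider, for $0\le t\le t_1$, the wind
\begin{equation}
u=u_0(x,t)+\sum_{j=1}^8w_j(t)U_j(x).
\label{wind}
\end{equation}
Here $u_0$ is any smooth incompressible flow, possibly random, with uniformly bounded gradient. The process $w$ is Gaussian, independent of $u_0$ and $g$, and has full support in the continuous paths. An Ornstein-Uhlenbeck process of arbitrarily small amplitude will do. Expand $w=\sum\omega_ie_i(t)$ with independent normal $\omega_i$. The $e_i$ span a dense set of paths~\cite{Bog}. A change $\delta u$ of the wind produces the field
\begin{equation}
V=(D\Phi)^{-1}\delta\Phi=-\int_0^{t_1}(X_t)_*\,\delta u(t)\,dt,
\label{resp}
\end{equation}
where $X_t$ is the flow from $t$ to $t_1$ and the star denotes transport of a vector field. A short pulse in $w_j$ just before $t_1$, of unit integral, makes $V$ as close to $-U_j$ in $C^1$ as we please. So does some finite combination of the $e_i$. Hence for each realization there is a least $m$ for which $V_1,\dots,V_m$ are rich. With $\zeta=(m,u_0,w-\sum_{i\le m}\omega_ie_i)$, both (i) and (ii) hold. All moments of $\Gamma\le\exp\int\max|\nabla u|\,dt$ are finite by Fernique's theorem~\cite{Bog}.

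The same holds if $u$ solves the Navier-Stokes equations on the rotating sphere, from given smooth data, with $\sum w_jU_j$ added to a smooth body force and $w$ conditioned to lie in a ball. Two dimensional regularity theory makes $\Gamma$ bounded and $\Phi$ smooth in $\omega$. A pulse of unit integral in $w_j$, a short time $\tau$ before $t_1$, gives $\delta u=U_j+O(\tau)$ from then on. By (\ref{resp}), $V/\tau$ is again close to $-U_j$.

Our first result concerns the exponent. \emph{Under (i)--(iii), for each $\varepsilon>0$ there is a $\delta>0$, depending only on $\varepsilon$, the wind and $B$, such that for all $k\ge1$}
\begin{equation}
\Lambda\big((k+1)^2\big)\le T(k)\le\Lambda(\delta k^2)+\varepsilon v(k).
\label{tails}
\end{equation}
\emph{If $g$ is independent of the wind and $\langle\Gamma^2\rangle<\infty$, then for $0<s<1$}
\begin{equation}
\lambda_n\asymp n^{-1-s}\quad\Longleftrightarrow\quad T(k)\asymp k^{-2s},
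\label{equiv}
\end{equation}
\emph{and likewise $\lambda_n=O(n^{-1-s})$ if and only if $T(k)=O(k^{-2s})$.}

The proof begins with the motion of a pair of particles. Fix $\zeta$, and let $p'(\omega)\ge0$ be smooth, with compact support in the open set $O$ of those $\omega$ for which the $V_i$ are rich. Under the measure $p'd\omega$ the pair $(\Phi(x),\Phi(y))$, $x\ne y$, has a density $Q(x,y;x',y')$. We claim that $Q$ is smooth for $x\neq y$, that it vanishes unless $|x'-y'|\le C|x-y|$, and that in local coordinates with $y=x+h$
\begin{equation}
|\partial_x^\alpha\partial_h^\beta Q|\le C_{\alpha\beta}|h|^{-2-|\beta|}.
\label{Q}
\end{equation}

Recall that a submersion which depends smoothly on parameters carries a smooth density of compact support to a density which is smooth in all variables. This follows from the implicit function theorem and a partition of unity. By (a), $\omega\mapsto(\Phi(x),\Phi(y))$ is a submersion, which disposes of pairs away from the diagonal. Near the diagonal put $h=\rho\theta$. After a partition of unity in $x$ and $\omega$ we may use fixed charts and consider
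\begin{equation}
\omega\mapsto\Big(\Phi(x),\ \frac{\Phi(x+\rho\theta)-\Phi(x)}{\rho}\Big).
\end{equation}
This map is smooth up to $\rho=0$, where it equals $(\Phi(x),D\Phi(x)\theta)$. There its $\omega_i$ derivative is the image of $(V_i(x),DV_i(x)\theta)$ under an invertible triangular matrix. By (b) it is a submersion at $\rho=0$, and hence for all small $\rho$. The image density $q(x,\theta,\rho;z,z')$ is smooth and has bounded support, and
\[
Q=\rho^{-2}q\big(x,\theta,\rho;\,x',(y'-x')/\rho\big).
\]
Each $h$ derivative costs a factor $1/\rho$, and $x$ derivatives cost nothing. This proves (\ref{Q}).

The true density $p$ need not be smooth, and we approximate it. Restrict $p$ to the set where $|\omega|\le j$ and the distance to the complement of $O$ is at least $1/j$. Then mollify it, on a small scale depending on $\zeta$, to obtain $p'$. By (ii), (\ref{dom}) and dominated convergence, the average over $\zeta$ of $B\int|p-p'|\Gamma^2d\omega$ can be made less than $\varepsilon/4$. Next set $p'=0$ on a set of $\zeta$ chosen so that on the remainder $B$, the constant in the support of $Q$, and each $C_{\alpha\beta}$ are bounded independently of $\zeta$. Allowing a cost $2^{-r}\varepsilon/4$ for the $r$th of these countably many quantities, we still have
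\begin{equation}
\Big\langle B\int|p-p'|\,\Gamma^2d\omega\Big\rangle\le\varepsilon/2 .
\end{equation}

Let $K'\ge0$ be the correlation operator computed with $p'$ in place of $p$, and let $R=K-K'$. For fixed $\zeta$ and $\omega$ the conditional correlation is a nonnegative operator. By (\ref{elem}) and (\ref{dom}), its compression by $P_k$ has trace at most $2\Gamma^2Bv(k)$. Therefore
\begin{equation}
\|P_kRP_k\|_1\le\varepsilon v(k)\qquad(k>0).
\label{R}
\end{equation}

To study $K'$, let $S(x,y)$ be the average of $|c(x)-c(y)|^2$, again with $p'$ in place of $p$. Since $c$ has zero spherical mean, $K'=-\frac12P_1SP_1$, where $P_1$ removes the constants. Now $S$ is the average of $\iint Q\,|g(x')-g(y')|^2dx'dy'$, so every derivative of $S$ falls on $Q$ and none on $g$. From (\ref{elem}), (\ref{dom}) and (\ref{Q}), $S$ is smooth off the diagonal and
\begin{equation}
|\partial_x^\alpha\partial_h^\beta S(x,x+h)|\le C_{\alpha\beta}\,|h|^{-|\beta|}\,v(1/|h|).
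\label{S}
\end{equation}
The constants depend on $\varepsilon$, the wind and $B$, but not otherwise on $g$ or $v$.

It follows that
\begin{equation}
\|P_kK'\|\le C_\varepsilon k^{-2}v(k)\qquad(k\ge1).
\label{norm}
\end{equation}
To see this, cut $S$ smoothly into a piece with $|x-y|\le2/k$ and pieces $S_\rho$ with $|x-y|\asymp\rho$, for dyadic $\rho\ge1/k$. The norm of an operator is at most the greatest integral of the modulus of its kernel in either variable. The first piece thus has norm at most $Ck^{-2}v(k)$. For the others, $v(1/\rho)\le(k\rho)^2v(k)$, and
\[
\|P_kS_\rho\|\le k^{-6}\|\Delta^3S_\rho\|\le Ck^{-6}\rho^{-4}v(1/\rho)\le C(k\rho)^{-2}k^{-2}v(k).
\]
The sum over $\rho$ gives (\ref{norm}).

We can now prove (\ref{tails}). The range of $1-P_k$ has dimension at most $(k+1)^2$, so the left inequality is the optimality of the KL basis. For the right one, the $n$th eigenvalue of $P_kKP_k$ is at most $\lambda_n$. By (\ref{R}) and (\ref{norm}), its $N$ largest eigenvalues add up to at most $(C_\varepsilon Nk^{-2}+\varepsilon)v(k)$. Take $N$ to be the integer part of $\delta k^2$, with $\delta=\varepsilon/C_\varepsilon$, and rename $2\varepsilon$ as $\varepsilon$.

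When $g$ is independent of the wind we take $v=\langle\sigma_g\rangle$. Then (\ref{sigma}) and (\ref{elem}) give
\begin{equation}
\langle\Gamma^{-2}\rangle\,v(k)\le\langle\sigma_c(k)\rangle=\int_0^\infty T(kt)\,\frac{2t\,dt}{(1+t^2)^2}.
\label{vT}
\end{equation}
If $T=O(k^{-2s})$, then $\Lambda(N)=O(N^{-s})$ by (\ref{tails}). Suppose conversely that $\Lambda(t)\le Ct^{-s}$. For $k_0\geq1$ put $W(k)=\min(k,k_0)^{2s}$ and $H=\sup_kW(k)T(k)$, which is finite. We have $T(kt)\le H\max(1,t^{-2s})/W(k)$. Since $s<1$, (\ref{vT}) gives $Wv\le C_sH$, and then (\ref{tails}) gives
\[
H\le\Tr K+C\delta^{-s}+\varepsilon C_sH .
\]
With $\varepsilon C_s=1/2$ this bounds $H$ independently of $k_0$, so that $T=O(k^{-2s})$.

When these upper bounds hold, $v=O(k^{-2s})$ by (\ref{vT}). The left side of (\ref{tails}) then carries a lower bound from $\Lambda$ to $T$. The right side, with $\varepsilon$ small, carries one from $T$ to $\Lambda$. Finally we pass from $\Lambda$ to $\lambda_n$ by $N\lambda_{2N}\le\Lambda(N)$ and by $jN\lambda_N\ge\Lambda(N)-\Lambda(jN)$, with $j$ large and fixed. This completes the proof of (\ref{equiv}).

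To go beyond exponents we need a spectrum resolved in position. Let $\xi$ be the wavevector in units of $k$. For a smooth function $b(x,\xi)$ of compact support, let $\Op(b)$ be the operator given in local coordinates by $b(x,-i\nabla/k)$. We use the following standard facts~\cite{Zw}, valid as $k\to\infty$. The norm of $\Op(b)$ is at most $\sup|b|+o(1)$, its trace norm is $O(k^2)$, and its trace is $(k/2\pi)^2[\int b\,dx\,d\xi+o(1)]$. Products of such operators correspond to products of symbols, with errors $O(1/k)$ in norm and $O(k)$ in trace norm, and with errors $O(k^{-\infty})$ if the supports are disjoint. For smooth $\chi$ of compact support in $(0,\infty)$, the filter $\chi(\sqrt{-\Delta}/k)$ is such an operator, with leading symbol $\chi(|\xi|)$.

The \emph{local spectrum} is the measure $\mu$ on $\xi\ne0$ defined by
\begin{equation}
\frac{(2\pi)^2}{v(k)}\,\big\langle(\Op(b)c,c)\big\rangle\ \longrightarrow\ \int b\,d\mu ,
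\label{mu}
\end{equation}
for all $b$ which vanish near $\xi=0$. It is an averaged semiclassical measure. Since $T(\delta k)\le C\delta^{-2}v(k)$ for $0<\delta\le1$, every sequence of $k$ has a subsequence along which the limit exists~\cite{Zw}, and $\mu$ is nonnegative and finite on $|\xi|>\delta$. We allow the ensemble of $g$, and with it $v$, to change with $k$, provided that the wind and $B$ stay fixed. This will let us place a knee at $k$.

Our second result is the following. \emph{Assume (i)--(iii), and let $k\to\infty$ along any sequence for which (\ref{mu}) holds. Then $\mu$ has a density, $d\mu=a(x,\xi)\,dx\,d\xi$. For every $\tau>0$ such that $\{a=\tau\}$ has zero volume,}
\begin{equation}
\frac1{k^2}\,\#\Big\{n:\lambda_n>\frac{\tau v(k)}{k^2}\Big\}\longrightarrow\frac{\vol\{a>\tau\}}{(2\pi)^2},
\label{weyl}
\end{equation}
\emph{and, with the sum taken over the same $n$,}
\begin{equation}
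\frac1{k^2}\sum_n(\Op(b)\psi_n,\psi_n)\longrightarrow\frac1{(2\pi)^2}\int_{a>\tau}b\,dx\,d\xi .
\label{eigf}
\end{equation}
Thus the eigenvalues are the decreasing rearrangement of the local spectrum, with one mode to each phase space cell of volume $(2\pi)^2$.

For the proof fix a small $\delta$, and make the decomposition $K=K'+R$ with $\varepsilon=\delta^3$. Put $A=k^2K/v(k)$ and $A'=k^2K'/v(k)$. In local coordinates the symbol of $S$ is the Fourier transform in $h$ of $S(x,x+h)$, cut off to small $h$. By (\ref{S}), the part with $|h|\asymp\rho$ contributes at most
\[
C_N\,\rho^{2+|\beta|}\,v(1/\rho)\,(1+\rho|\kappa|)^{-N}
\]
to its derivative $\partial_x^\alpha\partial_\kappa^\beta$ at the wavevector $\kappa$, for any $N$. For $|\kappa|\ge1$ the sum over dyadic $\rho$ is at most $C|\kappa|^{-2-|\beta|}v(|\kappa|)$. Set $\kappa=k\xi$. The symbol of $A'$ and all its derivatives are then bounded, uniformly in $k$, on compact subsets of $\xi\ne0$. The remaining parts of $A'$ are the low wavevectors and the smooth kernel away from the diagonal. They grow at most as a power of $k$, because $v(1)\le k^2v(k)$, and so contribute $O(k^{-\infty})$ on such subsets.

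Along a subsequence, therefore, the symbol of $A'$ converges with all derivatives on $\xi\neq0$ to a real function $a'$, with $|a'|\le C_\varepsilon|\xi|^{-2}$ for $|\xi|\ge1$. Choose $\delta'<\delta$ with $C_\varepsilon\delta'^2\le\delta$. Choose a filter $X=\chi(\sqrt{-\Delta}/k)$ with $0\le\chi\le1$ and $\chi=1$ on $[\delta,1/\delta']$, and put $A''=XA'X$. This operator has rank $O(k^2)$ and differs from $\Op(\chi^2a')$ by $o(1)$ in norm. The product and trace formulas give
\begin{equation}
k^{-2}\Tr[f(A'')\Op(b)]\to(2\pi)^{-2}\!\int f(\chi^2a')\,b,\qquad
k^{-2}\Tr f(A'')\to(2\pi)^{-2}\!\int f(\chi^2a'),
\label{szego}
\end{equation}
first for polynomials $f$ and then for continuous $f$. In the second formula $f$ is to vanish at zero.

We compare $A$ with $A''$ through the identity $A-A''=(A-A')+(1-X)A'+XA'(1-X)$. Replacing $R$ by $P_{\delta k}RP_{\delta k}$ is a change of rank at most $2(\delta k+1)^2$. By (\ref{R}), what then remains of $A-A'$ has trace norm at most $\varepsilon\delta^{-2}k^2=\delta k^2$. The low wavenumber part of $1-X$ has rank at most $(\delta k+1)^2$. By (\ref{norm}), its high wavenumber part multiplied by $A'$ has norm at most $C_\varepsilon\delta'^2\le\delta$. Taking self adjoint parts, we obtain
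\begin{equation}
A-A''=Z_1+Z_2+Z_3,\qquad
\operatorname{rank}Z_1\le8(\delta k+1)^2,\quad\|Z_2\|_1\le\delta k^2,\quad\|Z_3\|\le2\delta .
\label{three}
\end{equation}

The symbols admit the same comparison. If $b$ is supported in $|\xi|>\delta$, then $\Op(b)=P_{\delta k}\Op(b)P_{\delta k}+O(k^{-\infty})$. Also $\|R\|_1\le\varepsilon k^2v(k)$. Hence (\ref{R}) and (\ref{mu}) give
\[
\Big|\int b\,d\mu-\int b\,a'\,dx\,d\xi\Big|\le4\pi^2\delta\sup|b| .
\]
The singular part of $\mu$ therefore has mass at most $4\pi^2\delta$ on $|\xi|>\delta$. Since $\mu$ does not depend on $\delta$, that part vanishes, and $\mu$ has a density $a$. Moreover $a-\chi^2a'$ is a sum of three functions. One is supported in $|\xi|\le\delta$, one has $L^1$ norm at most $4\pi^2\delta$, and one is bounded by $\delta$.

Let $N(\tau;A)$ count the eigenvalues of $A$ above $\tau$, and put $\eta=3\sqrt\delta$. At most $\sqrt\delta\,k^2$ eigenvalues of $Z_2$ exceed $\sqrt\delta$ in modulus. The minimax principle and (\ref{three}) then give $N(\tau+\eta;A)\le N(\tau;A'')+C\eta k^2$ for large $k$, and the same with $A$ and $A''$ interchanged. The corresponding inequalities hold between the volumes of the sets where $a$ and $\chi^2a'$ exceed a given level. By (\ref{szego}), every limit point of $(2\pi/k)^2N(\tau;A)$ lies between
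\[
\vol\{a>\tau+2\eta\}-C\eta\qquad\text{and}\qquad\vol\{a\ge\tau-2\eta\}+C\eta .
\]
These bounds do not involve the subsequence. Letting $\delta\to0$ we obtain (\ref{weyl}).

For (\ref{eigf}) take $f(t)=(t-z)^{-1}$ with $z$ not real, and add $Z_1$, $Z_2$, $Z_3$ to $A''$ one at a time. The first changes the resolvent by a bounded operator of rank $O(\delta^2k^2)$. The second changes it by $O(\delta k^2)$ in trace norm, and the third by $O(\delta)$ in norm. So $k^{-2}\Tr[f(A)\Op(b)]$ is within $O(\delta)$ of the same expression for $A''$. Likewise $\int f(a)b$ is within $O(\delta)$ of $\int f(\chi^2a')b$. Hence $k^{-2}\Tr[f(A)\Op(b)]\to(2\pi)^{-2}\int f(a)b$. This is also true for $f=1$, and by uniform approximation it extends to all continuous $f$ on $[0,\infty)$ with a limit at infinity. We finally approximate the step at $\tau$ by such $f$. The error is controlled by the number of eigenvalues near $\tau$, which is small by (\ref{weyl}). This proves (\ref{eigf}).

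We now apply these formulas to power laws. Consider a single ensemble, with $v=k^{-2s}$, $0<s<1$, for which the limit (\ref{mu}) exists as $k\to\infty$ through all values. A change of the unit $k$ shows that $a=|\xi|^{-2-2s}a_0(x,\theta)$, where $\theta$ is the direction of $\xi$. Let a bar denote the average over $(x,\theta)$, a space of total measure $8\pi^2$. Then $\vol\{a>1\}=4\pi^2I$, with $I=\overline{a_0^{1/(1+s)}}$, and
\begin{equation}
\lim_{n\to\infty}n^{1+s}\lambda_n=\Big(\,\overline{a_0^{1/(1+s)}}\,\Big)^{1+s},\qquad
\lim_{k\to\infty}k^{2s}T(k)=\frac{\overline{a_0}}{s}.
\label{power}
\end{equation}
The first limit is (\ref{weyl}) at $\tau=1$. The second is (\ref{mu}) for radial filters, the far tail being negligible since $T(tk)\le Ct^{-2s}v(k)$.

The homogeneous count, $n\approx l^2$, would identify the first limit with $\overline{a_0}$. By Jensen's inequality it is smaller, unless $a_0$ is constant. The count therefore gives the correct exponent, but it underestimates the amplitude of $E_c$ whenever the small scales are inhomogeneous or anisotropic. If $I>0$, (\ref{eigf}) shows that the first $N$ eigenfunctions asymptotically fill, with uniform density, the region of wavevectors
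\begin{equation}
|\kappa|<(N/I)^{1/2}\,a_0(x,\theta)^{1/(2+2s)} .
\label{fill}
\end{equation}
This is a precise form of the length scale $n^{-1/2}$ measured in~\cite{SEM}, and it gives the variation of that scale with position and direction.

A knee is covered by (\ref{weyl}) with $k=k_*$. Suppose that $a\asymp|\xi|^{-5/3}$ for $|\xi|<1$ and $a\asymp|\xi|^{-3}$ for $|\xi|>1$, which is the local form of the two ozone spectra. Then $\vol\{a>\tau\}$ is of order $\tau^{-6/5}$ for $\tau>1$ and $\tau^{-2/3}$ for $\tau<1$. In the limit of large $k_*$ at fixed $n/k_*^2$,
\begin{equation}
\frac{k_*^2\lambda_n}{v(k_*)}\asymp
\begin{cases}(n/k_*^2)^{-5/6},&n<k_*^2,\\ (n/k_*^2)^{-3/2},&n>k_*^2.\end{cases}
\end{equation}

For a field with fronts the existence of the limit (\ref{mu}) need not be assumed. Let $g$ be bounded and of bounded variation, with total variation $|Dg|$. No smoothness of its fronts is required. The field $c$ is of the same class, and has a jump set $\Sigma$ with normal $\nu$, arc length $d\ell$ and jump $[c]$~\cite{AFP}. Define the front measure on $(x,\theta)$ as the ensemble average of $[c]^2d\ell$, divided equally between $\theta=\nu$ and $\theta=-\nu$. Its total mass is $J=\langle\int_\Sigma[c]^2d\ell\rangle$.

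Our third result reads as follows. \emph{Assume (i), (ii) and $\langle\Gamma^2|Dg|\sup|g|\rangle<\infty$. Then the front measure has a density $\gamma(x,\theta)$, and}
\begin{equation}
\lim_{n\to\infty}n^{3/2}\lambda_n=\frac1{4\sqrt2\,\pi^2}\Big(\iint\gamma^{2/3}dx\,d\theta\Big)^{3/2}\le\frac{J}{2\pi},
\qquad \lim_{k\to\infty}kT(k)=\frac J\pi .
\label{front}
\end{equation}
\emph{Equality holds only when $\gamma$ is constant.} The second limit is the known Porod-Saffman law~\cite{Saf,Pol}. The first is its KL counterpart.

To verify (iii), let $\varphi$ in (\ref{sigma}) be $g$ smoothed at the scale $1/k$, or zero if $k<1$. For $k\geq1$ the integrals of $|g-\varphi|$ and $|\nabla\varphi|$ are at most $C|Dg|/k$ and $C|Dg|$, while $|\nabla\varphi|\le Ck\sup|g|$. For $k<1$ we use the Poincar\'e inequality. In both cases $\sigma_g(k)\le C|Dg|\sup|g|/k$, so that (iii) holds with $v=1/k$.

To find $\mu$, take $b$ supported over one area preserving chart, and let $\check b(x,h)=(2\pi)^{-2}\int e^{ih\cdot\xi}b\,d\xi$. All moments of $\check b$ in $h$ vanish, because $b=0$ near $\xi=0$. Expanding the square, we have
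\begin{equation}
(\Op(b)c,c)=-\frac12\iint\check b(x,h)\,|c(x-h/k)-c(x)|^2dx\,dh+O(k^{-2})\|c\|^2 .
\label{incr}
\end{equation}
For fixed $h$ and continuous $\phi$ of compact support,
\begin{equation}
k\int\phi\,|c(x-h/k)-c(x)|^2dx\longrightarrow\int_\Sigma\phi\,[c]^2\,|\nu\cdot h|\,d\ell ,
\label{jump}
\end{equation}
and the left side is bounded by $2|h||Dc|\sup|c|\sup|\phi|$. This is essentially the formula of Poliakovsky~\cite{Pol}. On almost every line parallel to $h$, the squared increment is a double integral against the derivative measure of $c$, and only the atoms on the diagonal survive in the limit. The slicing theorem~\cite{AFP} then sums over the lines.

Since $|Dc|\le\Gamma|Dg|$, dominated convergence allows us to insert (\ref{jump}) in (\ref{incr}) and to average. With $|r|=\pi^{-1}\int(1-\cos tr)\,t^{-2}dt$ we find
\begin{equation}
k\,\big\langle(\Op(b)c,c)\big\rangle\longrightarrow\frac1{2\pi}\Big\langle\int_\Sigma[c]^2\int_{-\infty}^\infty b(x,t\nu)\,\frac{dt}{t^2}\,d\ell\Big\rangle .
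\end{equation}
Thus (\ref{mu}) holds. By the second result $\mu$ has a density, and therefore so does the front measure. Comparison gives $a=4\pi\gamma|\xi|^{-3}$, and (\ref{front}) is (\ref{power}) with $s=1/2$. By (\ref{fill}), the local wavenumber reached by the first $N$ eigenfunctions is proportional to $N^{1/2}\gamma^{1/3}$.

The harmonics of degree two cannot be omitted from (\ref{wind}). Let $c$ be the indicator of a hemisphere, less $1/2$, under a uniformly distributed rigid rotation. Then $\gamma$ is constant and $J=2\pi$, so (\ref{front}) would give $\lambda_n\sim n^{-3/2}$. In fact only odd degrees $l$ occur, with $\|c_l\|^2\sim4/l^2$. The eigenvalues are asymptotic to $2/l^3$, with multiplicity $2l+1$, and $n\sim l^2/2$. Hence $\lambda_n\sim2^{-1/2}n^{-3/2}$. Without (ii), then, the constant can fail, and our opening example shows that the exponent can fail too. In that example any amount of the stirring (\ref{wind}) changes $n^{-2}$ into $n^{-3/2}$.

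Two features of the ozone problem are easily included. Subtraction of the ensemble mean is a change of rank one, which shifts the index by at most one. It changes $T(k)$ by at most the largest eigenvalue of $P_kKP_k$, which is $o(v(k))$ by (\ref{R}) and (\ref{norm}). Relaxation at a constant rate toward a smooth chemical profile multiplies $g$ by a constant and adds a smooth field to $c$. If that field has finite mean square gradient, it has $T=O(k^{-2})$ and so $\lambda_n=O(n^{-2})$. The triangle inequality for $T^{1/2}$, and Ky Fan's inequality for the singular values $\lambda_n^{1/2}$, then show that (\ref{equiv}), (\ref{power}) and (\ref{front}) are unaffected. In particular they apply to statistically steady states in which the wind is renewed independently in successive intervals.

Within this model the step from $\lambda_n\asymp n^{-3/2}$ to a $k^{-2}$ spectrum, in integrated form, is thus a theorem. If fronts are the cause, the amplitude of the eigenvalues bounds their mean strength from below, $J\ge2\pi\lim n^{3/2}\lambda_n$. The limitations should also be stated. We have not reanalyzed the satellite data, and we have not shown why ozone should form fronts. Molecular diffusion, gaps in the records and the finite number of snapshots are not treated. The limits come with no rate of convergence. For the range before the knee we have shown only that the local spectrum determines the eigenvalues. Since the observed knee lies at $k_*\approx10$ in our units, the agreement of $5/6$ with the measured $0.85$ is no more than suggestive.

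\end{document}
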